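\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact rates in the Blume--Emery--Griffiths model]{Exact rates of convergence\\ in the Blume--Emery--Griffiths model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact asymptotics, including the leading constant, of the Kolmogorov distance in the limit theorems for the total spin of the mean-field Blume--Emery--Griffiths model. The inverse temperature and the interaction strength may vary arbitrarily with the number of spins inside a compact subset of the phase diagram. Every such sequence has a subsequence of one of three types, with one, two or three clusters of mass, and we find the rate for each type. This settles the optimality of all the bounds of Eichelsbacher and Martschink. Some of them are sharp, the others improve by a power of $n$, and several of the transitions in their rates move or disappear. Their normal approximation near the tricritical point also turns out to need an additional condition, for which we find the threshold. The proofs rest on a convexity property of the rate function and on a total variation approximation with error $O(1/n)$ that holds uniformly across both transition curves.
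\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Blume--Emery--Griffiths model}

The mean-field Blume--Emery--Griffiths (BEG) model \cite{BEG}, also called the mean-field Blume--Capel model, is a standard example of a spin system in which a curve of continuous phase transitions meets a curve of discontinuous ones at a tricritical point. For $\beta,K>0$ it is the probability measure
\[
P(\omega)\propto\exp\Bigl(-\beta\sum_{j=1}^n\omega_j^2+\frac{\beta K}{n}S_n^2\Bigr),\qquad S_n=\sum_{j=1}^n\omega_j,
\]
on $\{-1,0,1\}^n$. We study the total spin $S_n$.

Put $p=2/(e^\beta+2)$, and let $P_0$ be the product measure under which each spin equals $\pm1$ with probability $p/2$ each. Then $P$ has density proportional to $\exp(\beta KS_n^2/n)$ with respect to $P_0$. Let $c_\beta(t)=\log(1-p+p\cosh t)$ and let $J$ be its Legendre transform. Up to an additive constant, the large deviation rate function of $S_n/n$ is
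\[
I(x)=J(x)-\beta Kx^2,\qquad |x|\le1 .
\]

The phase diagram is described in \cite{EOT}. Let $\beta_c=\log4$ and $K_*(\beta)=(e^\beta+2)/(4\beta)$. For $\beta\le\beta_c$ there is a continuous transition at $K=K_*(\beta)$. For $\beta>\beta_c$ there is a first-order transition, along a curve that lies strictly below $K_*$. We write $\mathsf A=\{\beta\le\beta_c,\ K<K_*(\beta)\}$ for the single-phase region, $\mathsf B=\{\beta<\beta_c,\ K=K_*(\beta)\}$ for the second-order curve and $\mathsf C=(\beta_c,K_*(\beta_c))$ for the tricritical point.

Costeniuc, Ellis and Otto \cite{CEO} found 18 scaling limits for $S_n/n^{1-\gamma}$ as the parameters approach $\mathsf A$, $\mathsf B$ or $\mathsf C$. They used the sequences
\begin{equation}\label{seq}
\beta_n=\log\bigl(4-bn^{-\Delta_1}\bigr),\qquad K_n=K_*(\beta_n)-kn^{-\Delta_2},
\end{equation}
with $b,k\ne0$ and $\Delta_1,\Delta_2>0$. Building on the versions of Stein's method in \cite{EL,CS}, Eichelsbacher and Martschink \cite{EM} gave bounds for these limits in the Kolmogorov distance $\dK$. Their bounds split into 42 cases, and none is better than $n^{-\gamma}$. They change form at certain values of $\gamma,\Delta_1,\Delta_2$, which is interpreted in \cite{EM} as a phase transition of the rate. Outside $\mathsf A$ it was left open whether the bounds are optimal, and hence whether these transitions are real.

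The closest later result concerns fixed parameters. For critical Curie--Weiss models with limit density proportional to $\exp(-cx^{2j})$, Shao and Zhang \cite{SZ} proved the bound $O(n^{-1/(2j)})$. Shao, Zhang and Zhang \cite[Remark 3.1]{SZZ} improved it to $O(n^{-1/j})$ for symmetric spins. This gives the upper bounds $n^{-1/2}$ on $\mathsf B$ and $n^{-1/3}$ at $\mathsf C$, so these two upper bounds are not new. For the classical critical Curie--Weiss model, first-order corrections were obtained by Can and Pham \cite{CP} and by Rapin and Swan \cite{RS}. Eichelsbacher \cite{E} treats a critical window in a dilute Curie--Weiss model. Can and R\"ollin \cite{CR} combine the methods of Stein and Laplace to obtain rates for two-valued mean-field spins. Ellis and Li \cite{ELi} prove a conditional limit theorem for the BEG model along sequences approaching criticality.

Here we obtain asymptotic equalities instead of upper bounds, for arbitrary sequences of parameters. The results include the region of phase coexistence and the first-order curve. The method is classical in spirit. It uses the saddlepoint density of Daniels \cite{D} (see also Martin-L\"of \cite{ML}) and a lattice correction of the kind introduced by Esseen \cite{Es}. The main work is to make the approximation uniform while the minima of $I$ merge, split and exchange stability.

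\subsection{The function $I$ and its properties}

Write $I(x)=\Ii(x^2)=x^2Q(x^2)$, and near the origin $I(x)=\sum_{j\ge1}a_jx^{2j}$. The following lemma shows that $I$ has the shape of an even sextic polynomial on the whole interval, for all parameters.

\begin{lemma}\label{convex}
We have $J''(x)=\phi(x^2)$, where
\[
\phi(y)=\frac1{1-y}\Bigl(1+\frac{1-p}{\sqrt{p^2+(1-2p)y}}\Bigr).
\]
On $[0,1)$ the functions $\Ii$ and $Q$ are analytic, with $\Ii'''\ge\frac15$ and $Q''\ge\frac1{15}$. Moreover
\[
a_1=\beta\bigl(K_*(\beta)-K\bigr),\qquad a_2=\frac{(4-e^\beta)(e^\beta+2)^2}{192},\qquad a_3=\frac{20p^2-15p+3}{240p^5}\ge\frac1{30}.
\]
At $\beta=\beta_c$ we have $a_3=9/40$ and $a_4=-81/448$.
\end{lemma}

In particular $\Ii'$ is strictly convex. Hence $I$ has at most one local minimum point in $(0,1)$, which we call $m$ when it exists.

Throughout, $(\beta,K)$ lies in a fixed compact set $\Kk\subset(0,\infty)^2$. Since $J'\ge\operatorname{artanh}$ on $[0,1)$ and $I$ is bounded, there is $r_0<1$, depending only on $\Kk$, such that $I'\ge1$ on $[r_0,1)$ and $Q'>0$ on $[r_0^2,1)$. We put $r=(1+r_0)/2$. Each derivative of $\phi$, $\Ii$ and $Q$ is bounded on $[0,r^2]$, uniformly over $\Kk$.

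We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. In statements about a sequence $(\beta_n,K_n)$, the index $n$ may run through any infinite set of integers and is taken large, constants may depend on the sequence, and the dependence of $I,a_j,m,\dots$ on $n$ is suppressed. The standard normal density and distribution function are $\varphi$ and $\Phi$.

Section 2 contains the results. Section 3 develops the two analytic tools, and Section 4 contains the proofs. References to numbered statements in \cite{EM} follow the arXiv version.

\section{Limit theorems and rates of convergence}

\subsection{A uniform approximation and three types of sequences}

Let $X_n$ be a random variable with density
\[
f_n(x)=N_n^{-1}\sqrt{J''(x)}\,e^{-nI(x)}\,1_{[-r,r]}(x)
\]
and distribution function $F_n$. Let $[x]$ denote the integer nearest to $x$.

\begin{theorem}\label{uniform}
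The following hold for all $n$ and all $(\beta,K)\in\Kk$, with constants depending only on $\Kk$.
\begin{enumerate}
\item The total variation distance between $S_n$ and $[nX_n]$ is $O(1/n)$.
\item For every continuous distribution function $H$,
\begin{equation}\label{transfer}
\dK(S_n/n,H)=\sup_{l\in\Z}\Bigl\{\bigl|F_n(l/n)-H(l/n)\bigr|+\frac{f_n(l/n)}{2n}\Bigr\}+O(1/n).
\end{equation}
\item $\dK(S_n/n,X_n)=\bigl(\frac12+O(n^{-1/6})\bigr)\max_lP(S_n=l)$.
\end{enumerate}
\end{theorem}

Every continuous law is at distance at least $\frac12\max_lP(S_n=l)$ from $S_n/n$. So $X_n$ is an asymptotically best continuous approximation everywhere in the phase diagram.

To describe the limit laws we distinguish three types of sequences $(\beta_n,K_n)$ in $\Kk$. For a scale $s=s_n>0$ put
\[
u_j=na_js^{2j}.
\]
\begin{itemize}
\item \emph{Type I, at scale $s$.} The limits $\bar u_j=\lim u_j$, $j=1,2,3$, exist, are finite and are not all zero. There are $c,C>0$ with $nI(sx)\ge cx^2-C$ for $|x|<1/s$.
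\item \emph{Type II.} The point $m$ exists, $nI(m)\to-\infty$ and $\limsup I(m)/m^6<0$.
\item \emph{Type III.} The point $m$ exists, $nm^6\to\infty$ and $I(m)/m^6\to0$.
\end{itemize}

\begin{prop}\label{types}
Every sequence in $\Kk$ has a subsequence of type I, II or III.
\end{prop}

A constant sequence is of type I, II or III according as $I$ has one, two or three global minimum points. Lemma \ref{criterion} below gives a simple test for the type in general.

\subsection{Rates of convergence for sequences of type I}

For a sequence of type I put
\[
W_n=\frac{S_n}{ns},\qquad h=\frac1{ns},\qquad\Lambda=\{j\le3:\bar u_j\ne0\},\qquad U(x)=\sum_{j\in\Lambda}\bar u_jx^{2j}.
\]
Let $g$ be the probability density proportional to $e^{-U}$. For a polynomial $R$ write
\begin{equation}\label{gamma}
\langle R\rangle=\int Rg,\qquad\Gamma_R(x)=\int_{-\infty}^x\bigl(R-\langle R\rangle\bigr)g .
\end{equation}

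We use the same approximating law as \cite{EM}. With $G(x)=\beta Kx^2-c_\beta(2\beta Kx)$, let
\[
\Psi_n(x)=\frac{n}{2\beta Kp}\sum_{j\in\Lambda}\frac{G^{(2j)}(0)}{(2j)!}(sx)^{2j},
\]
and let $Z_n$ have density proportional to $\exp\bigl(-\Psi_n(x)/\E[W_n\Psi_n'(W_n)]\bigr)$. The factor in front of the sum does not affect $Z_n$. For $\Lambda=\{j\}$ the density is proportional to $\exp\bigl(-x^{2j}/(2j\,\E W_n^{2j})\bigr)$. Finally put
\[
R_n(x)=\sum_{j=1}^4u_jx^{2j}-6pa_2s^2x^2-\Psi_n(x),\qquad\widetilde R_n=R_n-\langle xR_n'\rangle U .
\]

\begin{theorem}\label{one}
For a sequence of type I let
\[
\eps_n=h+\sum_{j\in\{1,2,3,4\}\setminus\Lambda}|u_j| .
\]
Then $\eps_n\to0$, and the following hold.
\begin{enumerate}
\item $\displaystyle\dK(W_n,Z_n)\sim\sup_{x\in\R}\Bigl\{|\Gamma_{\widetilde R_n}(x)|+\frac h2\,g(x)\Bigr\}\asymp\eps_n$.
\item The infimum of $\dK(W_n,Y)$, over all $Y$ with a density proportional to a function of the form $\exp(-\sum_{j\in\Lambda}b_jx^{2j})$, is also of order $\eps_n$.
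\end{enumerate}
\end{theorem}

\begin{remark}
The rate is the lattice spacing plus the Taylor terms of $nI$ that the limit law omits. By part (2), no other choice of coefficients improves its order.

If $\Lambda=\{1\}$ we may take $s=(2na_1)^{-1/2}$, and part (1) becomes
\[
\dK(W_n,Z_n)\sim\sup_x\varphi(x)\Bigl\{\bigl|u_2(x^3-3x)+u_3(x^5+5x^3-30x)\bigr|+\frac h2\Bigr\}.
\]
Thus $\sqrt n\,\dK(W_n,Z_n)\to\sqrt{a_1/(4\pi)}$ along every sequence converging to a point of $\mathsf A$, with $a_1$ evaluated at the limit. At the tricritical point itself, $U=\frac9{40}x^6$ and
\[
n^{1/3}\dK(W_n,Z_n)\to\frac{81}{448}\sup_x|\Gamma_R(x)|,\qquad R(x)=x^8-\frac95\langle x^8\rangle x^6 .
\]
\end{remark}

In the single-phase region the theorem yields a two-sided Berry--Esseen estimate that remains valid up to the boundary.

\begin{cor}\label{BE}
Uniformly in $n\ge1$ and $(\beta,K)\in\Kk\cap\mathsf A$, with $\delta=K_*(\beta)-K$,
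\[
\dK\Bigl(\frac{S_n}{\sqrt{\E S_n^2}},N(0,1)\Bigr)\asymp\min\Bigl\{1,\ \sqrt{\frac\delta n}+\frac{\beta_c-\beta}{n\delta^2}+\frac1{n^2\delta^3}\Bigr\}.
\]
\end{cor}

\subsection{Rates of convergence for $(\beta_n,K_n)$ approaching $\mathsf B$ or $\mathsf C$}

We now specialise to the sequences of \cite{CEO,EM}. In case $\mathsf B$, the sequence $\beta_n\to\beta\in(0,\beta_c)$ is arbitrary, $K_n$ is given by \eqref{seq}, and we put $\Delta_1=0$. In case $\mathsf C$, both parameters are given by \eqref{seq}. The value $\Delta_i=\infty$ is allowed and means that the corresponding perturbation is absent. Let $s=n^{-\gamma}$ with $\gamma=\max\{\frac{1-\Delta_2}2,\frac{1-\Delta_1}4,\frac16\}$, and put
\[
e_1=2\gamma+\Delta_2-1,\qquad e_2=4\gamma+\Delta_1-1,\qquad e_3=6\gamma-1,\qquad e_4=8\gamma-1 .
\]
Then $\Lambda=\{j\le3:e_j=0\}$. So that $e^{-U}$ is integrable, we assume that $k>0$ if $\Lambda=\{1\}$, and in case $\mathsf C$ that $b>0$ if $\max\Lambda=2$. In case $\mathsf C$ with $\Lambda=\{1\}$ and $b<0$, put
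\[
\ell=\lim_{n\to\infty}\frac{5b^2}{128\,k\beta_c}\,n^{\Delta_2-2\Delta_1}\in[0,\infty].
\]
In all other cases put $\ell=0$.

\begin{theorem}\label{power}
\leavevmode
\begin{enumerate}
\item If $\ell<1$, the sequence is of type I. Let $\varrho$ be the smallest positive number among $1-\gamma,e_1,e_2,e_3,e_4$. Then $n^\varrho\dK(W_n,Z_n)$ converges to a finite positive limit.
\item If $\ell=1$, the sequence is of type III. If $\ell>1$, it is of type II and
\[
\dK\bigl(W_n,N(0,\E W_n^2)\bigr)\to\Phi(1)-\tfrac12>0 .
\]
\end{enumerate}
\end{theorem}

The following table lists the exponents for all the cases of \cite{EM}, assuming $\ell<1$. The first row comes directly from Theorem \ref{one}.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
Theorem in \cite{EM}&$\Lambda$&exponent in \cite{EM}&exact exponent $\varrho$\\\hline
2.1(1), 2.3&$\{1\}$&$1/2$&$1/2$\\
2.1(2)&$\{2\}$&$1/4$&$1/2$\\
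2.1(3)&$\{3\}$&$1/6$&$1/3$\\\hline
2.4(1)&$\{1,2\}$&$1/4$&$1/2$\\
2.4(2)&$\{1\}$&$\min(4\gamma-1,\gamma)$&$\min(4\gamma-1,1-\gamma)$\\
2.4(3)&$\{2\}$&$\min(\Delta_2-\frac12,\frac14)$&$\min(\Delta_2-\frac12,\frac12)$\\\hline
2.7(1)&$\{1,2,3\}$&$1/6$&$1/3$\\
2.7(2),(3)&$\{1\}$&$\min(e_2,6\gamma-1,\gamma)$&$\min(e_2,6\gamma-1,1-\gamma)$\\
2.7(4)&$\{3\}$&$\min(\Delta_1-\frac13,\Delta_2-\frac23,\frac16)$&$\min(\Delta_1-\frac13,\Delta_2-\frac23,\frac13)$\\
2.7(5)&$\{2\}$&$\min(e_1,6\gamma-1,\gamma)$&$\min(e_1,6\gamma-1)$\\
2.7(6)&$\{2,3\}$&$\min(\Delta_2-\frac23,\frac16)$&$\min(\Delta_2-\frac23,\frac13)$\\
2.7(7)&$\{1,3\}$&$\min(\Delta_1-\frac13,\frac16)$&$\min(\Delta_1-\frac13,\frac13)$\\
2.7(8)&$\{1,2\}$&$\min(6\gamma-1,\gamma)$&$6\gamma-1$
\end{tabular}
\end{center}

\begin{remark}
In every row the exponent of \cite{EM} equals $\min(\varrho,\gamma)$. Their bound is therefore sharp exactly when $\varrho\le\gamma$, and the breakpoints at which it reaches $n^{-\gamma}$ are not transitions of the true rate. In 2.4(2) the transition occurs at $\gamma=2/5$ rather than $1/3$. In 2.4(3) it occurs at $\Delta_2=1$ rather than $3/4$. In 2.7(8) there is none.

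The true rate can be faster than $n^{-1/2}$. It is $n^{-3/5}$ in 2.4(2) for $\gamma=2/5$, and $n^{-5/7}$ in 2.7(2) for $\gamma=2/7$ and $\Delta_1\ge4/7$.
\end{remark}

\begin{remark}
The condition $\ell<1$ does not appear in \cite[Theorem 2.7(2),(3)]{EM}, and part (2) shows that those statements fail for $\ell>1$. An example is $b=-1$, $k=1$, $\Delta_1=1/10$, $\Delta_2=\gamma=1/3$. Such a sequence lies below $K_*$ but above the first-order curve, and the moment bound \cite[Lemma 4.6]{EM} does not hold for it. The threshold $\ell=1$ reflects the curvature of the first-order curve at $\mathsf C$; compare the Ginzburg--Landau analysis in \cite{EMO}.
\end{remark}

\subsection{Rates of convergence for sequences of types II and III}

For these types put
\[
\sigma=\frac1{\sqrt{nI''(m)}},\qquad\alpha=\frac{\sigma I'''(m)}{I''(m)},\qquad\xi=\frac{\sigma J'''(m)}{2J''(m)},
\]
\[
E_1=\sup_z\varphi(z)\Bigl\{\Bigl|\frac\alpha6(z^2+2)-\xi\Bigr|+\frac1{2n\sigma}\Bigr\}.
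\]
For type III also put $\sigma_0=(2na_1)^{-1/2}$ and
\[
E_0=\sup_z\varphi(z)\Bigl\{n|a_2|\sigma_0^4\,|z^3+3z|+\frac1{2n\sigma_0}\Bigr\},
\]
and define weights by
\[
\lambda_0+2\lambda_1=1,\qquad\frac{\lambda_1}{\lambda_0}=\frac{\sigma\sqrt{J''(m)}}{\sigma_0\sqrt{J''(0)}}\,e^{-nI(m)} .
\]

\begin{theorem}\label{several}
\leavevmode
\begin{enumerate}
\item For type II, the mixture $M_n=\frac12N(-m,\sigma^2)+\frac12N(m,\sigma^2)$ satisfies
\[
\dK(S_n/n,M_n)\sim\tfrac12E_1\asymp\frac1{\sqrt{n|I(m)|}} .
\]
\item For type III, the mixture $M_n=\lambda_1N(-m,\sigma^2)+\lambda_0N(0,\sigma_0^2)+\lambda_1N(m,\sigma^2)$ satisfies
\[
\dK(S_n/n,M_n)\sim\max(\lambda_0E_0,\lambda_1E_1)\asymp\frac{\lambda_1}{\sqrt{nm^6}}+\frac1{nm^6}+\frac{m^2}{\sqrt n}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
At fixed parameters, on or above the first-order curve or above $\mathsf B\cup\mathsf C$, the rate is exactly $n^{-1/2}$. Part (2) does not require the weights to stay away from zero, so it covers the passage from one phase to two across the first-order curve. In contrast to Theorem \ref{one}(2), the lower bounds here concern the stated mixtures only.
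\end{remark}

\section{Laplace's method on the lattice}

The first tool compares the law of $S_n$ with $f_n$. It uses no information about the number or the degeneracy of the minima of $I$.

\begin{lemma}\label{local}
Uniformly over $\Kk$,
\begin{equation}\label{loc}
P(S_n=l)=\frac{f_n(l/n)}n\bigl(1+O(1/n)\bigr)\quad\text{for }|l|\le rn,\qquad P(|S_n|>rn)=O(e^{-cn}).
\end{equation}
Moreover $\sum_l|P(S_n=l)-P([nX_n]=l)|=O(1/n)$, we have $|f_n'|=O(n)$ on $[-r,r]$, and $f_n=O(e^{-cn})$ within distance $1/n$ of $\pm r$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $x=l/n\in[-r,r]$ and tilt the single-spin law by $e^{J'(x)\omega}$. The tilted law has mean $x$ and variance $v=1/J''(x)$, and its three atoms are bounded away from zero. Its centred characteristic function $\chi$ therefore satisfies $|\chi(\theta)|\le e^{-c\theta^2}$ on $[-\pi,\pi]$. For $|\theta|\le n^{-1/3}$,
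\[
\chi(\theta)^n=e^{-nv\theta^2/2}\bigl(1-in\mu_3\theta^3/6+O(n\theta^4+n^2\theta^6)\bigr),
\]
where $\mu_3$ is the third central moment. The odd term integrates to zero, so
\[
P_0(S_n=l)=\frac{e^{-nJ(x)}}{2\pi}\int_{-\pi}^\pi\chi(\theta)^n\,d\theta=\sqrt{\frac{J''(x)}{2\pi n}}\,e^{-nJ(x)}\bigl(1+O(1/n)\bigr).
\]
For $r<|x|\le1$ we use the Chernoff bound $P_0(S_n=l)\le e^{-nJ(x)}$.

Since $I''$ is bounded on $[-r,r]$, we have $N_n\gtrsim n^{-1/2}e^{-n\min I}$. Also $I\ge\min I+c$ for $|x|\ge(r_0+r)/2$. Hence $f_n$ and $f_n'$ are exponentially small near $\pm r$. Furthermore $P(S_n=l)$ is proportional to weights $w_l$ such that $w_l=n^{-1}f_n(l/n)(1+O(1/n))$ for $|l|\le rn$, while the remaining weights have an exponentially small sum.

On $[-r,r]$ write $f_n=e^{-V}$, so that $|V''|\lesssim n$. Integration by parts gives
\[
\int f_nV'^2=\int f_nV''+O(e^{-cn})=O(n).
\]
As $f_n''=(V'^2-V'')f_n$, we get $\int_{-r}^r|f_n''|=O(n)$, and so $|f_n'|=O(n)$. On a cell of length $1/n$ centred at $l/n$ and contained in $[-r,r]$, the integral of $f_n$ differs from $f_n(l/n)/n$ by at most $(8n^2)^{-1}$ times the integral of $|f_n''|$. Summing over the cells gives $\sum_l|w_l-P([nX_n]=l)|=O(1/n)$. In particular $\sum_lw_l=1+O(1/n)$, and the lemma follows.
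\end{proof}

The second tool is a first-order perturbation formula for densities.

\begin{lemma}\label{perturb}
Let $\eps_n\downarrow0$, or more generally $0<\eps_n\to0$. Let $B_n$ be continuous functions on $\R$ that converge locally uniformly to $U$, and let $A_n$ be continuous functions on intervals $\Omega_n$. Suppose that $A_n,B_n\ge cx^2-C$, that $\int_{\R\setminus\Omega_n}e^{-cx^2/2}dx=o(\eps_n)$, and that uniformly on $\Omega_n$
\[
A_n-B_n=R_n+o(\eps_n)(1+x^{10}),
\]
where the $R_n$ are polynomials of degree at most $10$ with coefficients $O(\eps_n)$. Put $e^{-A_n}=0$ outside $\Omega_n$. Let $g_{A_n}$, $g_{B_n}$, $g$ be the probability densities proportional to $e^{-A_n}$, $e^{-B_n}$, $e^{-U}$, and use the notation \eqref{gamma}. Then for every $j\ge0$,
\begin{align}
\int(1+|x|^j)\,\bigl|e^{-A_n}-e^{-B_n}+R_ne^{-U}\bigr|\,dx&=o(\eps_n),\label{p1}\\
\int(1+|x|^j)\,\bigl|g_{A_n}-g_{B_n}+(R_n-\langle R_n\rangle)g\bigr|\,dx&=o(\eps_n).\label{p2}
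\end{align}
In particular, the difference of the two distribution functions is $-\Gamma_{R_n}+o(\eps_n)$, uniformly. Also $g_{A_n}\to g$ uniformly.
\end{lemma}

\begin{proof}
The complement of $\Omega_n$ contributes $o(\eps_n)$ to \eqref{p1}. On $\Omega_n$,
\[
e^{-A_n}-e^{-B_n}=-(A_n-B_n)\int_0^1e^{-tA_n-(1-t)B_n}\,dt .
\]
So the integrand in \eqref{p1}, divided by $\eps_n$, tends to zero pointwise and is bounded by a fixed polynomial times $e^{-cx^2}$. Dominated convergence gives \eqref{p1}.

The normalising constants $z_A,z_B$ both tend to $z=\int e^{-U}$, and $z_A-z_B=-z\langle R_n\rangle+o(\eps_n)$. Now \eqref{p2} follows from
\[
g_{A_n}-g_{B_n}=\frac{e^{-A_n}-e^{-B_n}}{z_A}+\frac{z_B-z_A}{z_Az_B}\,e^{-B_n}.
\]
The last assertion follows from local uniform convergence and the Gaussian bound.
\end{proof}

We shall also use that $R\mapsto\sup|\Gamma_R|$ is a norm on the polynomials of degree at most $10$ with $R(0)=0$. It is therefore equivalent to the sum $\|R\|$ of the absolute values of the coefficients.

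\section{Proofs}

We begin with the properties of $I$.

\begin{proof}[Proof of Lemma \ref{convex}]
Let $x=c_\beta'(t)$ and $w=(1-p)/(1-p+p\cosh t)$. Then $c_\beta''(t)=1-w-x^2$ and $(1-w)^2-x^2=p^2w^2/(1-p)^2$. The solution with $w=1-p$ at $x=0$ is
\[
w=\frac{(1-p)(1-x^2)}{1-p+\sqrt{p^2+(1-2p)x^2}} .
\]
The identity $J''(x)=1/c_\beta''(t)$ now gives the formula for $\phi$.

The function $(1-y)^{-1}(p^2+(1-2p)y)^{-1/2}$ is log-convex on $[0,1)$, hence convex. Therefore $\phi''\ge2(1-y)^{-3}\ge2$. From
\[
\Ii'(y)=\frac12\int_0^1\phi(yv^2)\,dv-\beta K,\qquad Q(y)=\int_0^1\Ii'(yv)\,dv
\]
we obtain $\Ii'''\ge1/5$ and $Q''\ge1/15$. Expanding $\phi$ gives
\[
\phi(y)=\frac1p+\frac{3p-1}{2p^3}\,y+\frac{20p^2-15p+3}{8p^5}\,y^2+\cdots .
\]
At $p=1/3$, that is at $\beta=\beta_c$, it gives $\phi(y)=3+\frac{27}4y^2-\frac{81}8y^3+\cdots$. Integrating $J''$ twice yields the stated coefficients.
\end{proof}

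\begin{lemma}\label{shape}
Let $y_0\in[0,r_0^2]$ be the minimum point of $Q$, and let $q=Q(y_0)$. Then
\begin{equation}\label{Qmin}
Q(y)\ge q+\tfrac1{30}(y-y_0)^2,\qquad a_1-q\asymp y_0^2 .
\end{equation}
We have $y_0=0$ if $a_2\ge0$, and $y_0\asymp|a_2|$ otherwise. If $m$ exists, put $d=-I(m)/m^4$. Then $d=O(1)$, $Q'(m^2)=d$, and
\begin{align}
I(x)-I(m)&=(x^2-m^2)^2\bigl(d+x^2T(x^2)\bigr),\label{well}\\
Q(y)&\ge-dm^2+d(y-m^2)+\tfrac1{30}(y-m^2)^2,\label{Qm}
\end{align}
where $T\ge1/30$ on $[0,1)$ and $T\lesssim1$ on $[0,r^2]$.
\end{lemma}

\begin{proof}
The statements on $y_0$ follow from $Q(0)=a_1$, $Q'(0)=a_2$ and the bounds on $Q''$. Since $\Ii'(m^2)=0$, we have $Q(m^2)=-dm^2$ and $Q'(m^2)=d$, which gives \eqref{Qm}. Formula \eqref{well} is Newton's interpolation formula for $\Ii$ at the nodes $m^2,m^2,0$. Here $d=\Ii[m^2,m^2,0]$ and $T(y)=\Ii[m^2,m^2,0,y]$ are divided differences, and the latter is a value of $\Ii'''/6$.
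\end{proof}

\begin{lemma}\label{criterion}
Suppose that $u_j\to\bar u_j$ for $j=1,2,3$, that $\Lambda=\{j:\bar u_j\ne0\}$ is not empty, and that $\bar u_{\max\Lambda}>0$.
\begin{enumerate}
\item If $\Lambda\ne\{1\}$, the sequence is of type I.
\item If $\Lambda=\{1\}$ and $q/a_1\to\zeta\in[-\infty,1]$, the sequence is of type I, III or II according as $\zeta>0$, $\zeta=0$ or $\zeta<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{convex}, $nI(sx)\ge u_1x^2+u_2x^4+ns^6x^6/30$, and $ns^6\asymp u_3$. This proves (1). For $\zeta>0$ use $nI(sx)\ge(q/a_1)u_1x^2$.

Let $\zeta\le0$. We have $na_1^{3/2}\asymp(ns^6)^{-1/2}\to\infty$, and $y_0^2\asymp a_1-q\gtrsim a_1$.

Suppose that $\zeta=0$. Then $q=o(y_0^2)$ and $ny_0^3\to\infty$. Fix $t\in(0,1)$ with $(1+t)r_0^2<1$. By \eqref{Qmin}, $\Ii((1\pm t)y_0)\gtrsim y_0^3$, whereas $\Ii(y_0)=o(y_0^3)$. So $\Ii$ has a local minimum between $(1-t)y_0$ and $(1+t)y_0$, with value between $-2y_0|q|$ and $y_0q$. Thus $m^2\asymp y_0$ and $I(m)=o(m^6)$, which is type III.

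Suppose that $\zeta<0$. Then $n\min I\le ny_0q\le-c\,na_1^{3/2}\to-\infty$, so $m$ exists and is a global minimum point. If $I(m)/m^6\to0$ along a subsequence, then $d=o(m^2)$ there. In that case \eqref{Qm} gives $q\ge-o(m^4)$ and $a_1\gtrsim m^4$, contradicting $\zeta<0$. So the sequence is of type II.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Part (1) is contained in Lemma \ref{local}. That lemma also gives, uniformly in $l$,
\[
P(S_n\le l)=F_n(l/n)+\frac{f_n(l/n)}{2n}+O(1/n),\qquad P(S_n<l)=F_n(l/n)-\frac{f_n(l/n)}{2n}+O(1/n).
\]
Since $H$ is continuous and monotone, $\dK(S_n/n,H)$ is the supremum over $l$ of the distances from these two numbers to $H(l/n)$. This proves (2).

Taking $H=F_n$ and using \eqref{loc}, we get $\dK(S_n/n,X_n)=\frac12\max_lP(S_n=l)+O(1/n)$. It remains to show that $\max_lP(S_n=l)\gtrsim n^{-5/6}$. We have
\[
I(x)-\min I\ge\tfrac1{30}x^2(x^2-y)^2
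\]
for some $y\ge0$. If $\min I<0$, this follows from \eqref{well} with $y=m^2$. If $\min I=0$, then $q\ge0$, and it follows from \eqref{Qmin} with $y=y_0$. The right side is at least $\frac1{30}\operatorname{dist}(x,\{0,\pm\sqrt y\})^6$. Hence $N_n\lesssim n^{-1/6}e^{-n\min I}$ and $\sup f_n\gtrsim n^{1/6}$. As $|f_n'|=O(n)$, the claim follows from \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{types}]
Take $s=\min_{j\le3}(n|a_j|)^{-1/(2j)}$, so that $\max_{j\le3}|u_j|=1$. Pass to a subsequence along which $u_1,u_2,u_3$ converge. If $\bar u_{\max\Lambda}>0$, Lemma \ref{criterion} applies to a further subsequence.

Otherwise $nI(sx)$ converges pointwise to a polynomial that is unbounded below, since $s\lesssim n^{-1/6}$ and $ns^8\to0$. Then $m$ exists and $nI(m)=n\min I\to-\infty$. Either the sequence is of type II, or $I(m)/m^6\to0$ along a subsequence. In the latter case $nm^6\to\infty$ along that subsequence, which is therefore of type III.
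\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
\emph{Step 1: the sizes of the terms.} Since $\Lambda\neq\emptyset$ and $a_3\ge1/30$, we have $n^{-1/2}\lesssim s\lesssim n^{-1/6}$. Hence $\eps_n\to0$ and $1/n=o(h)$. Put
\[
\eta=\frac1{ns^2}=O(1),\qquad\eps_n'=\sum_{j\in\{2,3,4\}\setminus\Lambda}|u_j| .
\]
We claim that
\begin{equation}\label{sizes}
ns^{10}+s^4=o(\eps_n),\qquad|a_2|s^2\lesssim\eps_n',\qquad\text{and}\quad\eta\lesssim\eps_n'\ \text{ if }\Lambda\ne\{1\}.
\end{equation}

Suppose that $3\in\Lambda$. Then $s\asymp n^{-1/6}$ and $a_2=O(n^{-1/3})$. So $\beta_n\to\beta_c$, $a_4\to-81/448$ and $\eps_n'\ge|u_4|\asymp n^{-1/3}$. The quantities $ns^{10}$, $s^4$, $|a_2|s^2$ and $\eta$ are all $O(n^{-2/3})$, and \eqref{sizes} holds.

Suppose that $3\notin\Lambda$. Then $\eps_n'\gtrsim ns^6$ and $\eps_n\gtrsim(h\cdot ns^6)^{1/2}=s^{5/2}$, which gives the first claim. If $2\in\Lambda$, then $ns^4\gtrsim1$ and so $\eta\lesssim ns^6$, which gives the third. The second follows from $|a_2|s^2=\eta|u_2|$, whether or not $2\in\Lambda$.

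The second, fourth and sixth cumulants of a spin under $P_0$ are $p$, $p-3p^2$ and $p-15p^2+30p^3$. Put $\tau=2\beta Kp=1-2pa_1$. Then the coefficients of $x^2,x^4,x^6$ in $\Psi_n$, when present, are
\begin{equation}\label{coef}
u_1,\qquad\tau^3u_2,\qquad\tau^5\bigl(u_3-8pa_2^2ns^6\bigr).
\end{equation}
Here $1-\tau=O(\eta)$, and $a_2^2=O(n^{-2/3})$ if $3\in\Lambda$. By \eqref{sizes}, $\Psi_n\to U$ and $\|R_n\|=O(\eps_n)$.

For $j\notin\Lambda$, the coefficient of $x^{2j}$ in $R_n$ is $u_j$ if $j\ge2$, and $u_1+O(\eps_n')$ if $j=1$. Consequently
\begin{equation}\label{low}
h+\|R_n+\Pi\|\gtrsim\eps_n\qquad\text{uniformly in }\Pi\in\operatorname{span}\{x^{2j}:j\in\Lambda\}.
\end{equation}

\emph{Step 2: expansion of the density.} On $\Omega_n=[-r/s,r/s]$ the density $g_n$ of $X_n/s$ is proportional to $e^{-A_n}$, where
\[
A_n(x)=nI(sx)-\tfrac12\log\bigl(\phi(s^2x^2)/\phi(0)\bigr).
\]
We have $\phi'(0)/(2\phi(0))=6pa_2$. Taylor's formula and \eqref{sizes} therefore give
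\begin{equation}\label{An}
A_n=\Psi_n+R_n+o(\eps_n)(1+x^{10})\quad\text{on }\Omega_n .
\end{equation}
The definition of type I gives $A_n\ge cx^2-C$, so the leading coefficient of $U$ is positive. Hence any sequence in $\operatorname{span}\{x^{2j}:j\in\Lambda\}$ that converges to $U$ obeys a lower bound of the same form. The Gaussian tail outside $\Omega_n$ is $O(e^{-cn^{1/3}})$. So Lemma \ref{perturb} applies whenever $B_n$ is such a sequence.

\emph{Step 3: the moment in the definition of $Z_n$.} The derivatives $A_n'$ and $A_n''$ are $O(1+|x|^7)$ on $\Omega_n$. For a fixed polynomial $\pi$ it follows that $\int_{\Omega_n}|(\pi g_n)''|=O(1)$. By \eqref{loc} and the midpoint rule with mesh $h$,
\begin{equation}\label{mom}
\E\pi(W_n)=\int\pi g_n+O(h^2+1/n)=\int\pi g_n+O(1/n).
\end{equation}
Apply \eqref{p2} with $B_n=\Psi_n$. Integration by parts gives $\int x\Psi_n'g_{\Psi_n}=1$ and $\langle xU'(R_n-\langle R_n\rangle)\rangle=\langle xR_n'\rangle$. Hence
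\[
\vartheta_n:=\E[W_n\Psi_n'(W_n)]=1-\langle xR_n'\rangle+o(\eps_n).
\]
In particular $Z_n$ is well defined for large $n$.

\emph{Step 4: proof of part (1).} By \eqref{An} and Step 3,
\[
A_n-\Psi_n/\vartheta_n=\widetilde R_n+o(\eps_n)(1+x^{10}).
\]
Lemma \ref{perturb} gives $P(X_n/s\le x)-P(Z_n\le x)=-\Gamma_{\widetilde R_n}(x)+o(\eps_n)$ and $g_n\to g$, both uniformly. Inserting this into \eqref{transfer}, we obtain
\[
\dK(W_n,Z_n)=\sup_{x\in h\Z}\Bigl\{|\Gamma_{\widetilde R_n}(x)|+\frac h2\,g(x)\Bigr\}+o(\eps_n).
\]
The function in braces has Lipschitz constant $O(\eps_n)$, so $h\Z$ may be replaced by $\R$. The supremum is of order $h+\|\widetilde R_n\|$, which is of order $\eps_n$ by \eqref{low}.

\emph{Step 5: proof of part (2).} The upper bound follows from part (1). Suppose that along a subsequence $\dK(W_n,Y_n)=o(\eps_n)$, where $Y_n$ has density proportional to $e^{-\Pi_n}$ and $\Pi_n\in\operatorname{span}\{x^{2j}:j\in\Lambda\}$. By \eqref{transfer}, $h=o(\eps_n)$ and $\dK(W_n,X_n/s)=O(h)$. Thus
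\begin{equation}\label{contra}
\dK(X_n/s,Y_n)=o(\eps_n),
\end{equation}
and $Y_n$ converges in law to the density $g$.

The norms $\|\Pi_n\|$ are bounded. Otherwise a subsequence of $\Pi_n/\|\Pi_n\|$, with $\|\Pi_n\|\to\infty$, would converge to a nonconstant polynomial. The ratio of the probabilities that $Y_n$ gives to two suitable intervals would then tend to zero, which is impossible because $g>0$. Every limit point $\Pi$ of $(\Pi_n)$ satisfies $e^{-\Pi}\propto g$ and $\Pi(0)=0$. Hence $\Pi_n\to U$.

Put $t_n=\|\Psi_n+R_n-\Pi_n\|$. Then $t_n\to0$, and $t_n\gtrsim\eps_n$ by \eqref{low}. Lemma \ref{perturb}, with $B_n=\Pi_n$ and with $t_n$ in place of $\eps_n$, gives $\dK(X_n/s,Y_n)\gtrsim t_n$. This contradicts \eqref{contra}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BE}]
Here $a_1\asymp\delta$, $a_2\asymp\beta_c-\beta\ge0$ and $q=a_1$. For bounded $n$ both sides lie between positive constants; for the left side, note that $S_n$ has an atom of mass at least $1/(2n+1)$. It therefore suffices to show that every sequence with $n\to\infty$ has a subsequence along which the two sides are comparable.

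Choose $s$ and a subsequence as in the proof of Proposition \ref{types}. By Lemma \ref{criterion} it is of type I. The sum on the right side is of order
\[
h\sqrt{u_1}+u_2/u_1^2+u_3/u_1^3 .
\]
If $\Lambda=\{1\}$, this is of order $\eps_n$, and Theorem \ref{one} applies. Otherwise it is bounded away from zero. So is the left side, because by \eqref{mom} the variable $W_n/\sqrt{\E W_n^2}$ then has a non-normal limit law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
We treat both types together, with $\lambda_0=0$ and $\lambda_1=1/2$ for type II. In the notation of Lemma \ref{shape}, put $D=d+m^2$ and $\kappa=(nm^4D)^{-1/2}$. For type II we have $d\gtrsim m^2$ and $\kappa\asymp(n|I(m)|)^{-1/2}$. For type III we have $d=o(m^2)$ and $\kappa\sim(nm^6)^{-1/2}$. In both cases $m^2\lesssim D\lesssim1$ and $n^{-1/2}\lesssim\kappa\to0$.

\emph{Step 1: the outer wells.} By \eqref{well}, $I''(m)\asymp m^2D$, and so $\sigma\asymp\kappa m$. Differentiating $I(x)=\Ii(x^2)$ gives
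\[
I''(m)=4m^2\Ii''(m^2),\qquad I'''(m)=\frac{3I''(m)}m+8m^3\Ii'''(m^2)\asymp mD .
\]
Hence $\alpha\asymp\kappa$. Both $\xi$ and $1/(n\sigma)=\sigma I''(m)$ are $O(\sigma)=O(\kappa)$. Since $\varphi$ and $z^2\varphi$ are linearly independent, $E_1\asymp\kappa$.

Let $\Omega^+=[0,r]$ for type II and $\Omega^+=[m/2,r]$ for type III. By \eqref{well}, $I(x)-I(m)\gtrsim I''(m)(x-m)^2$ on $\Omega^+$. On $[0,r]$ we also have
\[
|I^{(4)}(x)|=\bigl|12\Ii''(x^2)+48x^2\Ii'''(x^2)+16x^4\Ii^{(4)}(x^2)\bigr|\lesssim D+x^2,
\]
and $n\sigma^4D\asymp\kappa^2$. Given $X_n\in\Omega^+$, the variable $(X_n-m)/\sigma$ therefore has density proportional to $e^{-A_n}$, where
\begin{align*}
A_n(z)&=n\bigl(I(m+\sigma z)-I(m)\bigr)-\frac12\log\frac{J''(m+\sigma z)}{J''(m)}\\
&=\frac{z^2}2+\frac\alpha6z^3-\xi z+O(\kappa^2)(1+z^6)
\end{align*}
and $A_n\ge cz^2-C$. The range of $z$ contains $[-c/\kappa,c/\kappa]$.

Apply Lemma \ref{perturb} with $B_n=z^2/2$ and $\eps_n=\kappa$. The conditional distribution function is
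\[
\Phi+\delta_1+o(\kappa),\qquad\delta_1(z)=\varphi(z)\Bigl(\frac\alpha6(z^2+2)-\xi\Bigr),
\]
and the conditional density tends uniformly to $\varphi$. As the perturbation is odd, \eqref{p1} gives $\int e^{-A_n}=\sqrt{2\pi}+o(\kappa)$.

\emph{Step 2: the central well, for type III.} By \eqref{well}, $a_1=m^4T(0)-2m^2d\asymp m^4$. By \eqref{Qm}, $Q\gtrsim a_1$ on $[0,m^2/4]$. Also $-a_2=\int_0^{m^2}Q''-d\asymp m^2$. It follows that
\[
\sigma_0\asymp\kappa m,\qquad n|a_2|\sigma_0^4\asymp\kappa^2,\qquad n\sigma_0^6\asymp\kappa^4,\qquad\frac1{n\sigma_0}\asymp\kappa m^5 .
\]
Put $\kappa_0=\kappa^2+\kappa m^5$, so that $E_0\asymp\kappa_0\lesssim\kappa$. The weighted inequality of the arithmetic and geometric means gives $\kappa_0\gtrsim n^{-5/8}$ and $\sigma_0^2\asymp\kappa^2m^2\le\kappa^{2/5}\kappa_0$.

Given $|X_n|<m/2$, the variable $X_n/\sigma_0$ has density proportional to $e^{-A_n^0}$, where
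\[
A_n^0(z)=nI(\sigma_0z)-\frac12\log\frac{J''(\sigma_0z)}{J''(0)}=\frac{z^2}2+na_2\sigma_0^4z^4+o(\kappa_0)(1+z^6)
\]
and $A_n^0\ge cz^2-C$. The range of $z$ again contains $[-c/\kappa,c/\kappa]$. By Lemma \ref{perturb}, the conditional distribution function is
\[
\Phi+\delta_0+o(\kappa_0),\qquad\delta_0(z)=na_2\sigma_0^4(z^3+3z)\varphi(z).
\]
The conditional density tends uniformly to $\varphi$, and $\int e^{-A_n^0}=\sqrt{2\pi}+o(\kappa)$.

\emph{Step 3: combining the wells.} Let $\lambda_1'=P(X_n\in\Omega^+)$ and $\lambda_0'=1-2\lambda_1'$. For type II these equal $\lambda_1$ and $\lambda_0$. For type III the two normalising integrals show that $\lambda_1'/\lambda_0'=(1+o(\kappa))\lambda_1/\lambda_0$. Hence $\lambda_0'\sim\lambda_0$, and $\lambda_i'-\lambda_i=o(\lambda_1\kappa)$ for $i=0,1$.

Put $\eps=\lambda_0\kappa_0+\lambda_1\kappa$, omitting here and below the terms with index $0$ for type II. Then $1/n=o(\eps)$. By symmetry, uniformly in $x$,
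\[
F_n(x)-M_n((-\infty,x])=\lambda_0\delta_0\Bigl(\frac x{\sigma_0}\Bigr)+\lambda_1\delta_1\Bigl(\frac{x-m}\sigma\Bigr)-\lambda_1\delta_1\Bigl(\frac{-x-m}\sigma\Bigr)+o(\eps),
\]
\[
\frac{f_n(x)}{n}=\frac{\lambda_0}{n\sigma_0}\varphi\Bigl(\frac x{\sigma_0}\Bigr)+\frac{\lambda_1}{n\sigma}\varphi\Bigl(\frac{x-m}\sigma\Bigr)+\frac{\lambda_1}{n\sigma}\varphi\Bigl(\frac{x+m}\sigma\Bigr)+o(\eps).
\]
Since $m/\sigma$ and $m/\sigma_0$ tend to infinity, each term is $o(\eps)$ outside the interval belonging to its own well. The rescaled meshes $1/(n\sigma)$ and $1/(n\sigma_0)$ tend to zero. So \eqref{transfer} gives
\[
\dK(S_n/n,M_n)=\max(\lambda_0E_0,\lambda_1E_1)+o(\eps),
\]
and the maximum is of order $\eps$. For type III, $\eps\asymp\kappa_0+\lambda_1\kappa$, because $\kappa_0\lesssim\kappa$ and $\lambda_0+2\lambda_1=1$. This is the stated order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
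We have $a_1=\beta_nkn^{-\Delta_2}$. In case $\mathsf B$, $a_2$ has a positive limit. In case $\mathsf C$, $a_2\sim\frac{3b}{16}n^{-\Delta_1}$. Thus $u_j$ is $n^{-e_j}$ times a convergent sequence. The limit of that sequence is nonzero, except possibly for $j=4$ in case $\mathsf B$, where $e_4>e_3>0$. By our sign assumptions, $\bar u_{\max\Lambda}>0$.

Let $\Lambda=\{1\}$. If $a_2\ge0$, then $q=a_1$. If $a_2<0$, we are in case $\mathsf C$ with $b<0$, and $y_0\asymp|a_2|\to0$. Since $a_3\to9/40$,
\[
a_1-q\sim\frac{a_2^2}{4a_3}\sim\frac{5b^2}{128}\,n^{-2\Delta_1}.
\]
In both cases $q/a_1\to1-\ell$. All assertions about the type now follow from Lemma \ref{criterion}.

Let $\ell<1$. Then $\eps_n\asymp n^{-\varrho}$. By \eqref{coef} and Step 1 of the proof of Theorem \ref{one}, every coefficient of $R_n$ is a sum of terms that are $O(n^{-\varrho})$ and are each a power of $n$ times a convergent sequence. Hence $n^\varrho\widetilde R_n$ and $n^\varrho h$ converge. Theorem \ref{one}(1) gives the existence and the positivity of the limit.

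Let $\ell>1$. By Theorem \ref{several} and $\sigma/m\to0$, the law of $S_n/(nm)$ converges to $\frac12(\delta_{-1}+\delta_1)$. The bound $A_n\ge cz^2-C$ in Step 1 of that proof gives $\E X_n^2\sim m^2$. By Theorem \ref{uniform}(1), $\E(S_n/n)^2=\E X_n^2+O(1/n)$, and $nm^2\to\infty$. So the law of $W_n/\sqrt{\E W_n^2}$ also converges to $\frac12(\delta_{-1}+\delta_1)$. Since $\Phi$ is uniformly continuous, the Kolmogorov distance to $N(0,1)$ converges to that of the limit law, which is $\Phi(1)-\frac12$.
\end{proof}

\end{document}
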